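\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof that lifts of longest elements act as periodic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\Kb}{\operatorname{K^b}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\da}{\text{-}}
\newcommand{\dert}{\otimes^{\mathbf L}}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
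\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Why should a relation between twists over $eAe$ continue to hold over a symmetric algebra $A$? We show that the complexes of bimodules defining the twists can be recovered from their restrictions to $eAe$, one matrix entry at a time. Grant's lifting theorem for periodic twists follows at once. Together with a short calculation on projective modules, this gives a self-contained proof of his theorem that the positive lift of the longest element of a symmetric group acts as a periodic twist. The braid relations, the invertibility of periodic twists, and the special case due to Rouquier and Zimmermann are proved along the way.
\end{abstract}

\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{1em plus 0.5ex minus 0.2ex}

\section{Introduction}

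An $A_n$-configuration of projective modules $P_1,\ldots,P_n$ over a symmetric algebra $A$ determines a homomorphism
\[B_{n+1}\to\Aut(\Db(A))\]
under which the Artin generators of the braid group become spherical twists. This goes back to Rouquier and Zimmermann \cite{rz}, who treated the Brauer tree algebra $\Gamma_n$ of a line, and to Seidel and Thomas \cite{st}.

Let $t_{n+1}\in B_{n+1}$ be the positive lift of the longest permutation. For $A=\Gamma_n$ it acts as the shift $[n]$ composed with an algebra automorphism \cite[Theorem 4.5]{rz}. Grant found its action for every $A$: it is the periodic twist, in the sense of \cite{gra1}, at $P=P_1\oplus\cdots\oplus P_n$ \cite[Corollary 4.3.2]{gra2}. He deduced this from the case of $\Gamma_n$ by a lifting theorem \cite[Theorem 3.3.6]{gra2}, which carries relations between twists from $E=\End_A(P)^\op$ to $A$. The proof of that theorem analyses tensor products of distinguished triangles, using May's axioms \cite{may}, the work of Keller and Neeman \cite{kn}, and DG-enhancements \cite{bk}. The theorem is quoted and applied in \cite[Theorem 4.8]{gra3}, and we know of no other proof. Here we prove both of Grant's theorems by working directly with complexes.

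Write $P=Ae$. A composition of twists is given by a complex built from summands of $Ae\otimes_keA$ and a single copy of $A$. In Section \ref{sec-tens} we show that $X\mapsto eXe$ is an isomorphism from the monoid of such complexes to the corresponding monoid for $E$. Grant already uses the fact that restriction is fully faithful on the subcategory generated by $Ae\otimes_keA$. Our starting point is that, since $A$ is symmetric, a bimodule map lifts uniquely as soon as \emph{one} of its ends lies in that subcategory. So only one entry of a chain map, the entry $E\to E$, needs any attention.

In Section \ref{sec-lift} we read off the lifting theorem (Theorem \ref{lifting}), and in Section \ref{sec-long} we determine the action of $t_{n+1}$ (Theorem \ref{main}). As in \cite{rz}, we first compute on indecomposable projectives and then identify an automorphism. The formulas of Lemma \ref{local} are familiar from \cite{rz,st}. By carrying one endomorphism through them we obtain the automorphism directly, with no need for a description of all outer automorphisms, as in \cite{rz}, or for almost Koszul duality \cite{bbk}, as in \cite{gra2}. Apart from textbook homological algebra, the only result we quote is Rickard's description of the stable category of a self-injective algebra.

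\subsection{Conventions and notation}

Let $k$ be any field. Algebras, modules and bimodules are finite dimensional over $k$, modules are left modules, and $M^*=\Hom_k(M,k)$. Complexes are bounded cochain complexes. The homotopy and derived categories of $A\da B$-bimodules are written $\Kb(A\da B)$ and $\Db(A\da B)$. For an automorphism $\sigma$ of an algebra $E$, the bimodule $E_\sigma$ is $E$ with right action $m\cdot y=m\sigma(y)$.

Throughout, $A$ is symmetric, so $A\cong A^*$ as bimodules. Equivalently, there is a linear form $\tr$ on $A$ for which $(a,b)\mapsto\tr(ab)$ is symmetric and nondegenerate. We fix an idempotent $e\in A$ and put
\[P=Ae,\qquad P^\vee=eA,\qquad E=eAe\cong\End_A(P)^\op.\]
Every projective module without repeated summands has this form. The algebras $E$ and $E\otimes_kE^\op$ are again symmetric, so projective and injective $E\da E$-bimodules coincide.

\section{Tensor products of complexes of bimodules}\label{sec-tens}

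The functor $M\mapsto eMe$ from $A\da A$-bimodules to $E\da E$-bimodules is exact, and we call it \emph{restriction}. This section describes a class of complexes on which it loses nothing.

\subsection{Restricting bimodules}

Let $\PP$ be the category of direct summands of finite direct sums of copies of the bimodule $Ae\otimes_keA$.

\begin{lem}\label{hom}
If $M$ or $N$ belongs to $\PP$, then restriction is a bijection
\[\Hom_{A\da A}(M,N)\to\Hom_{E\da E}(eMe,eNe).\]
Up to isomorphism, the restrictions of the objects of $\PP$ are exactly the projective $E\da E$-bimodules.
\end{lem}

\begin{proof}
For $M=Ae\otimes_keA$ we have $eMe=E\otimes_kE$, and evaluation at $e\otimes e$ identifies both sides with $eNe$. This settles the case $M\in\PP$. Since $A$ is symmetric, $(Ae)^*\cong eA$, so $\PP$ is closed under $(-)^*$. This duality commutes with restriction, and the case $N\in\PP$ follows. Finally, objects of $\PP$ restrict to projective bimodules, and a projective bimodule $Y$ is the restriction of $Ae\otimes_EY\otimes_EeA\in\PP$.
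\end{proof}

\begin{defn}
Let $\C(A,e)$ be the class of complexes $X$ of $A\da A$-bimodules with
\[X^i\in\PP\quad(i\neq0),\qquad X^0\cong A\oplus V\quad\text{for some }V\in\PP.\]
Let $\M(A,e)$ be the set of their isomorphism classes in $\Db(A\da A)$. We abbreviate $\C(E,1)$ and $\M(E,1)$ to $\C(E)$ and $\M(E)$.
\end{defn}

All terms of these complexes are projective on each side, so their tensor products need not be derived.

\begin{lem}\label{monoid}
Tensor product makes $\M(A,e)$ a monoid, and restriction is a homomorphism $\M(A,e)\to\M(E)$.
\end{lem}

\begin{proof}
The category $\PP$ is closed under $\otimes_A$, since $eA\otimes_AAe=E$. Hence so is $\C(A,e)$. For a bimodule $M$ and a left module $L$, the natural map $eMe\otimes_EeL\to eM\otimes_AL$ is bijective when $L=Ae$, and so also when $L$ is a summand of a sum of copies of $Ae$. For $X'\in\C(A,e)$ each term of $X'e$ is such a summand. Therefore $eXe\otimes_EeX'e\cong e(X\otimes_AX')e$.
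\end{proof}

\subsection{Recovering a complex from its restriction}

We first record a standard consequence of self-injectivity.

\begin{lem}\label{homotopy}
Two complexes in $\C(E)$ which are isomorphic in $\Db(E\da E)$ are homotopy equivalent.
\end{lem}

\begin{proof}
Call a pair $(M,N)$ of complexes good if
\[\Hom_{\Kb(E\da E)}(M,N[i])\to\Hom_{\Db(E\da E)}(M,N[i])\]
is bijective for $i\leq0$ and injective for $i=1$. A pair is good if both complexes are concentrated in degree $0$, if $M$ consists of projectives, or if $N$ consists of injectives. By the five lemma, goodness is preserved by termwise split extensions in either variable. A complex in $\C(E)$ is an iterated extension of its terms, and those outside degree $0$ are projective and injective. So all pairs from $\C(E)$ are good. In particular, they have the same morphisms in both categories.
\end{proof}

For $X,X'\in\C(A,e)$, fix decompositions of the degree $0$ terms as in the definition. A graded bimodule map $\phi:X\to X'$, not necessarily a chain map, is then a matrix of bimodule maps. If $\phi$ has degree $0$, one entry is a map $A\to A$. This is multiplication by an element $c(\phi)$ of the centre $Z(A)$, which we call the \emph{central entry}. All other entries, and all entries of a map of nonzero degree, have source or target in $\PP$. So Lemma \ref{hom} gives:
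\begin{equation}\label{entries}
\begin{gathered}
\text{each entry of a graded map $eXe\to eX'e$, except possibly}\\
\text{the central one, is the restriction of a unique bimodule map.}
\end{gathered}
\end{equation}
This statement does not involve the differentials.

\begin{thm}\label{iso}
Restriction $\M(A,e)\to\M(E)$ is an isomorphism of monoids.
\end{thm}

\begin{proof}
Given $W\in\C(E)$, lift its projective summands to $\PP$ and its copy of $E$ to $A$. The differential has degree $1$, so by \eqref{entries} it lifts to a map $d$. As $d^2$ has degree $2$ and restricts to zero, it is zero. This proves surjectivity.

For injectivity, let $J\subseteq Z(A)$ be the ideal of maps $A\to A$ which factor through $\PP$, and let $I\subseteq Z(E)$ be the ideal of maps $E\to E$ which factor through a projective bimodule. By Lemma \ref{hom}, restriction maps $J$ onto $I$. Also $J\subseteq AeA$, since every map $Ae\otimes_keA\to A$ has image in $AeA$. Modulo $J$, central entries are multiplicative and vanish on null-homotopic maps. The same holds over $E$ modulo $I$.

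Suppose that $eXe\cong eX'e$ in $\Db(E\da E)$. By Lemma \ref{homotopy} there are mutually inverse homotopy equivalences $\eta:eXe\to eX'e$ and $\eta':eX'e\to eXe$. Then $c(\eta')c(\eta)\equiv1$ modulo $I$. As $Z(E)$ is a finite product of local rings, there is a unit $z\in Z(E)$ congruent to $c(\eta)$ modulo $I$. Replacing $\eta$ and $\eta'$ by $z^{-1}\eta$ and $z\eta'$, we may assume that both central entries lie in $1+I$.

Now $\eta$ and $\eta'$ lift to graded maps $\phi$ and $\phi'$ with central entries in $1+J$. These are chain maps, because $d\phi-\phi d$ and $d\phi'-\phi'd$ have degree $1$ and restrict to zero. Lift a homotopy between $\eta'\eta$ and the identity to a map $h$ of degree $-1$, so that the chain map
\[\nu=\phi'\phi-1-(dh+hd)\]
restricts to zero. By \eqref{entries}, its only possibly nonzero entry is $q=c(\nu)$. We have $qe=0$ and $q\in J\subseteq AeA$, so $q^2\in qAeA=0$. Thus $\nu^2=0$, and $\phi'\phi$ is homotopic to the automorphism $1+\nu$. In the same way $\phi\phi'$ is homotopic to an automorphism. Hence $\phi$ is a homotopy equivalence.
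\end{proof}

\section{A lifting theorem}\label{sec-lift}

We now translate Theorem \ref{iso} into the language of functors.

\subsection{Periodic twists}

We follow the definitions of \cite{gra1,gra2}. For a complex $Y$ of projective $E\da E$-bimodules and a chain map $f:Y\to E$, put
\[X_{P,f}=\cone\bigl(P\otimes_EY\otimes_EP^\vee\to P\otimes_EP^\vee\to A\bigr),\qquad\Psi_{P,f}=X_{P,f}\otimes_A-,\]
where the first map is induced by $f$ and the second is multiplication. Directly from this formula,
\begin{equation}\label{restrict}
X_{P,f}\in\C(A,e)\qquad\text{and}\qquad eX_{P,f}e\cong\cone(f).
\end{equation}

A \emph{truncated resolution} of length $n\geq1$ is such a map $f$ coming from an exact sequence
\[0\to E_\sigma\to Y^{1-n}\to\cdots\to Y^0\xrightarrow{f}E\to0\]
with $\sigma\in\Aut(E)$. In this case $\cone(f)\cong E_\sigma[n]$, and $\Psi_{P,f}$ is called a \emph{periodic twist} of period $n$. It is denoted $\Psi_P$ if $n$ is as small as possible and $Y$ is the start of the minimal projective resolution of $E$.

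An invertible functor determines its complex, by the following well-known argument.

\begin{lem}\label{functor}
Let $W\in\C(E)$ be such that $W\otimes_E-$ is an autoequivalence of $\Db(E)$. Then $W$ is invertible in $\M(E)$, and any $F\in\Db(E\da E)$ with $F\dert_E-\cong W\otimes_E-$ is isomorphic to $W$.
\end{lem}

\begin{proof}
Suppose first that $G\dert_E-$ is isomorphic to the identity functor. Evaluating at $E$ shows that $G$ has cohomology only in degree $0$, and gives an isomorphism $H^0(G)\cong E$ of left modules. By naturality it commutes with right multiplications, so $G\cong E$ in $\Db(E\da E)$.

As $E$ is symmetric, $W^*$ lies in $\C(E)$ and $W^*\otimes_E-\cong\Hom_E(W,-)$. This functor is adjoint, and hence quasi-inverse, to $W\otimes_E-$. So $W\otimes_EW^*$, $W^*\otimes_EW$ and $W^*\otimes_EF$ are all isomorphic to $E$, and both claims follow.
\end{proof}

The first sentence of the next result is the main theorem of \cite{gra1}.

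\begin{prop}\label{periodic}
Periodic twists are autoequivalences. If $X\in\C(A,e)$ and $eXe\cong E_\sigma[n]$ with $n\geq1$, then $X\cong X_{P,f}$ for a truncated resolution $f:Y\to E$ of length $n$. If moreover $E$ has no nonzero projective bimodule summand, we can take $Y$ to be the start of the minimal resolution.
\end{prop}

\begin{proof}
For a truncated resolution, $\cone(f)$ is invertible in $\M(E)$ by Lemma \ref{functor}. So $X_{P,f}$ is invertible by \eqref{restrict} and Theorem \ref{iso}.

For the rest we use Rickard's theorem \cite[Theorem 2.1]{ric}: for a self-injective algebra, the natural functor from the stable module category to the quotient of the bounded derived category by the perfect complexes is an equivalence. In this quotient for $E\otimes_kE^\op$ we have
\[E_\sigma[n]\cong eXe\cong E\cong(\Omega^nE)[n],\]
where $\Omega^nE$ is the $n$th syzygy in the minimal bimodule resolution. So $E_\sigma$ and $\Omega^nE$ are stably isomorphic. The latter has no nonzero projective summand, whence $E_\sigma\cong\Omega^nE\oplus U$ with $U$ projective. Under the last hypothesis of the proposition, $U=0$.

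Take the first $n$ terms of the minimal resolution and add $U$, with zero differential, to the leftmost one. This gives a truncated resolution with $\cone(f)\cong E_\sigma[n]$. Now apply \eqref{restrict} and Theorem \ref{iso}.
\end{proof}

\subsection{The lifting theorem}

Let $e=e_1+\cdots+e_\ell$ be a sum of orthogonal idempotents, and put $P_i=Ae_i$, $Q_i=Ee_i$ and $E_i=e_iAe_i=e_iEe_i$. For each $i$, choose a complex $Y_i$ of projective $E_i\da E_i$-bimodules and a chain map $f_i:Y_i\to E_i$. We obtain complexes $X_i=X_{P_i,f_i}$ over $A$ and $W_i=X_{Q_i,f_i}$ over $E$. For a word $\ii=(i_1,\ldots,i_r)$, set
\[X_\ii=X_{i_1}\otimes_A\cdots\otimes_AX_{i_r},\qquad W_\ii=W_{i_1}\otimes_E\cdots\otimes_EW_{i_r},\]
and write $\Psi_\ii=X_\ii\otimes_A-$ and $\Psi'_\ii=W_\ii\otimes_E-$. When the $f_i$ are truncated resolutions these functors are compositions of periodic twists, and so are equivalences.

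\begin{thm}[Lifting theorem]\label{lifting}
Suppose that the $f_i$ are truncated resolutions, or just that $\Psi'_\ii$ is an equivalence.
\begin{enumerate}
\item Let $0\to F[-1]\to Y\xrightarrow{f}E\to0$ be an exact sequence of complexes, with $Y$ a complex of projective bimodules. If $\Psi'_\ii\cong F\dert_E-$, then $\Psi_\ii\cong\Psi_{P,f}$.
\item If $\Psi'_\ii\cong\Psi'_\jj$ for some word $\jj$, then $\Psi_\ii\cong\Psi_\jj$.
\item If $\Psi'_\ii\cong E_\sigma[n]\otimes_E-$ with $n\geq1$, then $\Psi_\ii$ is isomorphic to a periodic twist at $P$ of period $n$.
\end{enumerate}
For arbitrary $f_i$, the same conclusions hold whenever $W_\ii$ is isomorphic in $\Db(E\da E)$ to $F$, $W_\jj$ or $E_\sigma[n]$, respectively.
\end{thm}

\begin{proof}
By Lemma \ref{functor} it is enough to prove the last sentence. We have $X_i\in\C(A,e)$ and $eX_ie\cong W_i$ by construction, so $eX_\ii e\cong W_\ii$ by Lemma \ref{monoid}. In (1), $eX_{P,f}e\cong\cone(f)\cong F$. So (1) and (2) follow from the injectivity in Theorem \ref{iso}, and (3) follows from Proposition \ref{periodic}.
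\end{proof}

\begin{rmk}
The last sentence of the theorem covers the auxiliary non-invertible functors allowed in \cite{gra2}. For those we take isomorphisms to be isomorphisms of the defining complexes, which are what the argument of \cite{gra2} works with. We make no claim about a natural isomorphism of non-invertible functors which does not arise in this way. For periodic twists there is no distinction, by Lemma \ref{functor}.
\end{rmk}

\section{Braid relations and longest elements}\label{sec-long}

It remains to compute the restriction of one complex. From now on, juxtaposition of complexes denotes tensor product over $A$.

\subsection{Spherical twists and Brauer tree algebras}

\begin{defn}[\cite{st}]
Projective $A$-modules $P_1,\ldots,P_n$ form an \emph{$A_n$-configuration} if $\End_A(P_i)\cong k[x]/(x^2)$ for all $i$, and $\Hom_A(P_i,P_j)$ has dimension $1$ for $|i-j|=1$ and dimension $0$ for $|i-j|>1$.
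\end{defn}

Fix such a configuration. Its members are indecomposable and pairwise non-isomorphic, so we may take $P_i=Ae_i$ for orthogonal idempotents $e_i$. Let $e$ be their sum.

The form $\tr$ pairs $e_iAe_j$ perfectly with $e_jAe_i$. We can therefore choose $x_i$ spanning the radical of $E_i=e_iAe_i$ and, for $|i-j|=1$, elements $a_{ij}$ spanning $e_iAe_j$, such that $\tr(x_i)=\tr(a_{ij}a_{ji})=1$. Since $P_i\not\cong P_j$, the element $a_{ij}a_{ji}$ is not a unit of $E_i$. Also, a nilpotent element acts as zero on a one dimensional module. Hence
\[a_{ij}a_{ji}=x_i,\qquad x_ia_{ij}=a_{ij}x_j=0.\]
The $e_i$, $x_i$ and $a_{ij}$ form a basis of $E$, and we recognize $E$ as the Brauer tree algebra $\Gamma_n$. Writing $\bi=n+1-i$, we define an automorphism $\tau$ of $E$ by
\[\tau(e_i)=e_\bi,\qquad\tau(x_i)=(-1)^nx_\bi,\qquad
\tau(a_{ij})=\begin{cases}a_{\bi\bj}&\text{if }j=i+1,\\(-1)^na_{\bi\bj}&\text{if }j=i-1.\end{cases}\]

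The \emph{spherical twist} $F_i$ is the functor $X_i\otimes_A-$, where
\[X_i=(Ae_i\otimes_ke_iA\to A)\]
is the multiplication map, placed in degrees $-1$ and $0$. The kernel of $E_i\otimes_kE_i\to E_i$ is generated by $e_i\otimes x_i-x_i\otimes e_i$, and is $E_i$ twisted by $x_i\mapsto-x_i$. So $F_i$ is a periodic twist of period $1$, and in particular an autoequivalence.

\subsection{The action on projective modules}

Let $R=k[x]/(x^2)$, and make $P_i$ an $A\da R$-bimodule by letting $x$ act as right multiplication by $x_i$. For $M\in\Db(A\da R)$, let $M\sh m$ be $M[m]$ with the action of $x$ multiplied by $(-1)^m$. This operation commutes with tensoring on the left by the $X_i$.

\begin{lem}\label{local}
We have the following isomorphisms, those involving $P_i$ or $P_j$ being in $\Db(A\da R)$.
\begin{enumerate}
\item[(a)] $X_iX_j\cong X_jX_i$ and $X_iP_j\cong P_j$ if $|i-j|>1$.
\item[(b)] $X_iP_i\cong P_i\sh1$.
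\item[(c)] $X_iX_jP_i\cong P_j\sh1$ if $|i-j|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $e_iAe_j=e_jAe_i=0$. For (b), the complex $X_iP_i$ is the surjection $P_i\otimes_kE_i\to P_i$. Its kernel consists of the elements $u(b)=b\otimes x_i-bx_i\otimes e_i$ with $b\in P_i$, and $u(b)x=-u(bx_i)$.

For (c), use $a_{ij}$ and $a_{ji}$ to identify $e_iAe_j$ and $e_jAe_i$ with $k$. Then $X_iX_jP_i$ is the complex
\[P_i\xrightarrow{\ d_2\ }P_j\oplus(P_i\otimes_kE_i)\xrightarrow{\ d_1\ }P_i\]
in degrees $-2,-1,0$, with
\[d_2(p)=(pa_{ij},-p\otimes x_i),\qquad d_1(b,p\otimes y)=ba_{ji}+py.\]
On the middle term, $x$ acts by $(b,p\otimes y)x=(0,p\otimes yx_i)$. The map $d_2$ is injective and $d_1$ is surjective. Subtracting a unique boundary removes the $P_i\otimes x_i$ component of a cycle. So each cohomology class has a unique representative
\[v(b)=(b,-ba_{ji}\otimes e_i),\qquad b\in P_j.\]
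Finally, $v(b)x=(0,-ba_{ji}\otimes x_i)=d_2(ba_{ji})-v(bx_j)$. The cohomology is therefore $P_j$, in degree $-1$, with $x$ acting as $-x_j$.
\end{proof}

Put $C_0=T_0=A$ and, for $1\leq m\leq n$,
\[C_m=X_m\cdots X_2X_1,\qquad T_m=T_{m-1}C_m.\]

\begin{prop}\label{proj}
For $1\leq i\leq m\leq n$ we have $T_mP_i\cong P_{m+1-i}\sh m$.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=1$ being Lemma \ref{local}(b). Let $m\geq2$. If $i\geq2$, parts (a) and (c) of the lemma give $C_mP_i\cong P_{i-1}\sh1$. So
\[T_mP_i\cong T_{m-1}P_{i-1}\sh1\cong P_{m+1-i}\sh m.\]
For $i=1$, note that $X_m$ commutes with $C_{m-2}$, so that
\[C_{m-1}C_m\cong(X_{m-1}X_m)C_{m-2}C_{m-1}\cong\cdots\cong(X_{m-1}X_m)\cdots(X_1X_2)X_1.\]
By (b) and (c) this sends $P_1$ to $P_m\sh m$, which is fixed by $T_{m-2}$ by (a).
\end{proof}

\subsection{Longest elements}

Let $\sigma_1,\ldots,\sigma_n$ be the Artin generators of $B_{n+1}$. The positive lift of the longest element of $S_{n+1}$ is
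\[t_{n+1}=\sigma_1(\sigma_2\sigma_1)\cdots(\sigma_n\cdots\sigma_2\sigma_1),\]
and the corresponding product of the $X_i$ is $T_n$. Taking $A=\Gamma_n$ in the next result gives the theorem of Rouquier and Zimmermann.

\begin{prop}\label{rz}
We have $eT_ne\cong E_\tau[n]$ in $\Db(E\da E)$.
\end{prop}

\begin{proof}
By Proposition \ref{proj}, $eT_ne_i\cong Ee_\bi\sh n$ for each $i$. So $eT_ne\cong H[n]$ for a bimodule $H$ with $He_i\cong Ee_\bi$. The element $h_i\in e_\bi He_i$ corresponding to $e_\bi$ satisfies $h_ix_i=(-1)^nx_\bi h_i$.

For $|i-j|=1$ the space $e_\bi He_j$ is spanned by $a_{\bi\bj}h_j$, so $h_ia_{ij}=\lambda_{ij}a_{\bi\bj}h_j$ for a scalar $\lambda_{ij}$. The relation $a_{ij}a_{ji}=x_i$ gives $\lambda_{ij}\lambda_{ji}=(-1)^n$. Rescaling $h_2,\ldots,h_n$ in turn, we can arrange that $\lambda_{i,i+1}=1$ for all $i<n$. Then $h=\sum h_i$ freely generates $H$ as a left module, and $hy=\tau(y)h$ for all $y\in E$. Thus $H\cong E_\tau$.
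\end{proof}

\begin{thm}\label{main}
Let $P_1,\ldots,P_n$ be an $A_n$-configuration over a symmetric algebra $A$, and let $P=P_1\oplus\cdots\oplus P_n$. Then $\sigma_i\mapsto F_i$ defines an action of $B_{n+1}$ on $\Db(A)$, and $t_{n+1}$ acts as the periodic twist $\Psi_P$.
\end{thm}

\begin{proof}
Distant twists commute by Lemma \ref{local}(a). Apply Proposition \ref{rz} to the $A_2$-configuration $P_i,P_{i+1}$ in each of its two orders. In both cases the automorphism just exchanges the indices, so $X_iX_{i+1}X_i$ and $X_{i+1}X_iX_{i+1}$ have isomorphic restrictions with respect to $e_i+e_{i+1}$. By Theorem \ref{iso} they are isomorphic. This proves the braid relations.

The algebra $E$ is connected and not semisimple, so it has no nonzero projective bimodule summand. By Propositions \ref{rz} and \ref{periodic}, $T_n\otimes_A-$ is the periodic twist defined by the first $n$ terms of the minimal resolution of $E$.

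It remains to check that $E$ has no shorter period. Let $S$ be the simple top of $Ee_1$. For $1\leq m<n$, the syzygy $\Omega^mS$ is the two dimensional module $Ea_{m+1,m}$. Indeed, the radical of $Ee_1$ is $Ea_{21}$, and the kernel of $Ee_{m+1}\to Ea_{m+1,m}$ is $Ea_{m+2,m+1}$ when $m+2\leq n$. A truncated resolution of length $m$ splits as a sequence of right modules, so it would stay exact on tensoring with $S$. It would then exhibit $\Omega^mS$ as a summand of the one dimensional module $E_\sigma\otimes_ES$, which is impossible. Hence $T_n\otimes_A-\cong\Psi_P$.
\end{proof}

\begin{rmk}
For $n=1$ and for even $n$, our $\tau$ is the automorphism $\tau_n$ of \cite{gra2}. For odd $n\geq3$, the $\tau_n$ printed in the arXiv version of that paper sends $x_i$ to $x_\bi$, whereas our calculation gives $-x_\bi$. The $x_i$ are central in $E$, so outside characteristic $2$ an inner automorphism cannot remove this sign. A similar sign occurs in type $D$ \cite{nor}. It has no effect on Theorem \ref{main}, since $\Psi_P$ is defined without naming the automorphism.
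\end{rmk}

\end{document}
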